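# INVARIANT MEASURES AND DECAY RATES OF GENERAL JACKSON NETWORKS, VIEWED AS QUASI-BIRTH-AND-DEATH PROCESSES

Claude

*Autonomous unpublished manuscript*

An open Jackson network is a quasi-birth-and-death (QBD) process in which one queue is the "level" and the vector of all the other queues is the "phase." For two queues in tandem, Kroese, Scheinhardt and Taylor found the numbers $z<1$ for which Neuts's matrix $R$ has a positive summable solution of $wR=zw$.

We solve this problem for every stable network, with any number of nodes, any routing and any node as the level. A solution exists if and only if an explicit finite system of inequalities is solvable. The resulting values of $z$ form either a single point or a half-open interval, whose left endpoint is the convergence norm of $R$.

We also find all the decay rates of the level that can be produced by changing the transitions at level zero. In general there are more of these than there are eigenvalues. Finally, we determine the limit of the finite-buffer truncations, and answer both questions on hitting probabilities that were left open for the tandem network.

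*AMS subject classification.* 60J27, 60K25.

*Key words and phrases.* Decay rate, Jackson network, QBD process, invariant measure, hitting probabilities.

**1. Introduction.** The state of a QBD process consists of a level, which moves in unit steps, and a phase. Its stationary distribution has the form $\pi_K=\pi_0R^K$, where the matrix $R$ does not depend on the behavior at level 0; see [9]. With finitely many phases, the Perron–Frobenius eigenvalue of $R$ governs both the stationary tail and the probability of reaching a high level.

With infinitely many phases, $R$ may have a continuum of positive eigenvectors. Kroese, Scheinhardt and Taylor [7] worked this out for two queues in tandem, with service rates $\mu_1,\mu_2$ and the second queue as the level. Their Theorem 4.9 provides positive summable solutions of $wR=zw$ for all $z$ from the convergence norm of $R$ up to, but not including, $\min\{1,\mu_1/\mu_2\}$. They realized these values as decay rates by altering level 0, and studied truncations and hitting probabilities. They left two questions open: the decay rate of a hitting probability summed over the final phase, and the rates that arise from a random initial phase.

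Motyer and Taylor [11] extended the analysis to QBD processes with tridiagonal, phase-independent blocks. Two-node networks and quarter-plane walks were treated further by Sakuma and Miyazawa [15] and by Miyazawa [10]. In these works the phase is a single queue. Latouche, Mahmoodi and Taylor [8] showed in a general setting how to choose a boundary that makes level and phase independent, and Ozawa [12] studied the convergence parameter of $R$ for multidimensional processes. To our knowledge, the eigenvalues with a positive summable eigenvector have not been identified for Jackson networks with more than two nodes.

We identify them here for all stable networks (Theorem 5.4). They form a set $\{\eta\}\cup(\eta,\xi)$, where $\eta$ is given by a convex program and $\xi$ by a finite system of inequalities. For queues in series, $\eta$ comes from one scalar equation and $\xi$ is explicit. No simple formula for $\xi$ should be expected in general, because deciding whether $\xi=1$ is NP-hard. If level and phase are not required to be independent, the attainable decay rates fill a closed interval $[\eta,\zeta]$. For the tandem network of [7] one has $\xi=\zeta$, but in general $\xi$ can be smaller, and can even equal $\eta$ while $\zeta=1$.

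The orthogonal polynomials of [7] are not available for a vector phase, and our proofs are probabilistic. Several ingredients are borrowed. The function $H$ in (5) is the large deviations Hamiltonian of a Jackson network [1, 3, 13]. The passage to an extremal solution and its reversed chain comes from Martin boundary theory [2], and ratio limits play a similar role in [4]. Coupling by extra customers is a standard device.

Section 2 describes the model, and Section 3 analyzes the system of inequalities. Section 4 constructs invariant measures from its solutions, and Section 5 proves the converse. Section 6 treats hitting probabilities and truncations. Section 7 treats changes at level 0.

**2. The Jackson network as a QBD process.** The network has single-server nodes $0,1,\dots,d$, and $*$ denotes the outside. Put $V=\{*,0,1,\dots,d\}$ and $D=\{1,\dots,d\}$. Throughout, $j$ lies in $D$, and $i,k$ range over $V$ unless stated otherwise.

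While node $i$ is nonempty, a customer moves from $i$ to $k$ at rate $q_{ik}$. The outside is never empty, and we may take $q_{ii}=0$. Let $\mu_i=\sum_kq_{ik}$ and $p_{ik}=q_{ik}/\mu_i$. The loads are defined by $\rho_*=1$ and

$$\sum_i\rho_iq_{ik}=\rho_k\mu_k,\qquad k\in V.\tag{1}$$

Our only assumptions are that $(p_{ik})$ is irreducible on $V$ and that $\rho_k<1$ for $k\ne *$. The network is then positive recurrent, with independent geometric queue lengths [6].

The level $Y_t$ is the queue at node 0, and the phase $X_t\in\mathbb Z_+^d$ lists the queues in $D$. We use the following notation.

- The $e_j$ are the unit vectors, and $e_*=e_0=0$.
- $|x|=\sum_j|x_j|$ and $a^x=\prod_{j\in D}a_j^{x_j}$.
- $\chi_j(x)=1\{x_j>0\}$ and $\chi_*=\chi_0=1$.
- The letters $c,C$ denote positive constants that may change from line to line.

As in [7], the blocks $Q_0,Q_1,Q_2$ of the generator raise, preserve and lower the level, and $\widetilde Q_1$ replaces $Q_1$ at level 0. The *free process* uses $Q_0,Q_1,Q_2$ at all levels in $\mathbb Z$, so that node 0 never idles. Let $T_n$ be the hitting time of level $n$. Let $G_K(x,y)$ be the expected time spent in $(K,y)$ before $T_0$, starting from $(1,x)$. Then $R=Q_0G_1$, and we use the standard identities [9, 14]

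$$Q_0+RQ_1+R^2Q_2=0,\qquad G_K=G_1R^{K-1},\qquad \pi_K=\pi_0R^K.\tag{2}$$

The last holds for every positive recurrent choice of $\widetilde Q_1$.

For $0<z<1$ we seek nonnegative row vectors $w\neq0$ in $\ell^1$ with

$$wR=zw.\tag{3}$$

Let $Q(z)=z^{-1}Q_0+Q_1+zQ_2$, which is bounded on $\ell^1$. For the free process started at $(0,x)$,

$$S_t(x,y):=e^{tQ(z)}(x,y)=\mathbb E[z^{-Y_t};X_t=y].$$

Put $\omega_0=z$, $\omega_i=1$ for $i\neq0$, and $q^z_{ik}=q_{ik}\omega_i/\omega_k$. The equation $wQ(z)=0$ reads

$$\sum_{i,k}\chi_k(x)\,q^z_{ik}\,w(x-e_k+e_i)=w(x)\sum_k\chi_k(x)\mu_k,\qquad x\in\mathbb Z_+^d.\tag{4}$$

Part (a) of the next lemma is a case of Theorem 5.4 of [14].

LEMMA 2.1. *Let $w\ge0$ be nonzero.*

(a) *If $w\in\ell^1$, then (3) and (4) are equivalent.*

(b) *If (4) holds, then $w>0$ and $C^{-1}\le w(x+e_j)/w(x)\le C$, where $C$ depends only on $z$ and the network.*

PROOF. (a) Multiplying the first identity in (2) by $w$ shows that (3) implies (4). Conversely, (4) says that the finite measure $m(n,x)=z^nw(x)$, $n\ge1$, is stationary for the process killed at level 0 and fed at level 1 at rate $wQ_0$. The killed process dies almost surely, so $m$ is the occupation measure of this input. At level 1 this gives $zw=wQ_0G_1$.

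(b) By (4), $w(y)\ge cw(x)$ whenever one transition leads from $x$ to $y$. Moving a customer along a route from $*$ to $j$, or from $j$ to $*$, connects $x$ and $x+e_j$ in at most $d+1$ transitions. □

We construct all networks from independent Poisson processes of *rings*, one for each pair $(i,k)$. A ring moves a customer from $i$ to $k$ if $\chi_i=1$, and is *unused* otherwise. Run two copies of the free process with the same rings, from phases $x$ and $x+y$ with $y\ge0$. They differ by $|y|$ *extra customers*, which move only at rings unused by the smaller copy.

Given the path of the smaller copy, a single extra customer jumps from $j$ to $k$ at rate $q_{jk}1\{X_j=0\}$, where $X_j$ is the $j$th coordinate of the phase. Its route is a Markov chain with matrix $(p_{ik})$, independent of that path, and ends at $*$ or $0$. In the latter case it raises the level by one from then on.

**3. A finite system of inequalities.** For a positive vector $a=(a_i)_{i\in V}$ with $a_*=1$, define

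$$h_i(a)=\sum_kq_{ik}\Big(\frac{a_k}{a_i}-1\Big),\qquad H(a)=h_*(a)+h_0(a)+\sum_{j\in D}\max\{h_j(a),0\}.\tag{5}$$

The generator of the free process multiplies the function $a_0^na^x$ by $\sum_i\chi_i(x)h_i(a)$, which is at most $H(a)$. The function $H$ is convex in $\log a$, and $H(\mathbf 1)=0$. Since $H\ge\sum_ih_i$, irreducibility gives $H(a)\to\infty$ as $|\log a|\to\infty$. We can therefore define $\eta$ by

$$1/\eta=\max\{a_0:H(a)\le0\}.\tag{6}$$

Given $z>0$ and $r\in(0,\infty)^d$, put $r_*=1$ and $r_0=z$. Let $a=a(z,r)$ solve

$$a_*=1,\qquad a_0=1/z,\qquad a_j=\min\Big\{1/r_j,\ \sum_kp_{jk}a_k\Big\}.\tag{7}$$

This is an optimal stopping equation for the routing chain, and it has a unique solution. Namely, $a_j$ is the minimum over $\Lambda\subset D$ of $\mathbb E[1/r_I]$, where $I$ is the first node of $\Lambda\cup\{*,0\}$ on a route started at $j$. Hence $a(z,r)$ is continuous and nonincreasing in $(z,r)$, and $a(tz,tr)\ge a(z,r)/t$ for $t\ge1$. Also $a\le\max\{1,1/z\}$, and $a\ge1$ if $z,r\le1$.

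Set

$$\beta_i=r_ia_i,\qquad f_{ik}=r_iq_{ik}a_k,\qquad v_k=\sum_i(f_{ik}-f_{ki}).$$

Then $\beta_*=\beta_0=1$, and the last equation in (7) says that $\beta_j\le1$, $h_j\ge0$ and $(1-\beta_j)h_j=0$. One may think of $f_{ik}$ as the flow in a network with rates $q_{ik}a_k/a_i$ whose node $i$ is busy a fraction $\beta_i$ of the time. The condition $v_j\le0$ is equivalent to

$$\sum_ir_iq_{ij}\le r_j\mu_j\max\Big\{1,\ r_j\sum_kp_{jk}a_k\Big\}.\tag{8}$$

We call $(z,r)$ *draining* if (8) holds for all $j\in D$. We call it *admissible* if, in addition, $z<1$, $r\in(0,1)^d$ and $H(a(z,r))=0$. Let $\mathcal A$ be the set of $z$ that occur in admissible pairs, and let $\xi=\sup\mathcal A$.

The function $b\mapsto\sum_i\beta_ih_i(b)$ is at most $H(b)$, with equality at $b=a$. It is strictly convex in $\log b$, and its gradient at $a$ is $v$. Thus

$$H(b)\ge H(a)+\sum_{k\ne *}v_k\log(b_k/a_k),\qquad\text{strictly if }b\ne a.\tag{9}$$

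Taking $b=\mathbf 1$ shows that $v_0>0$ for every admissible pair.

LEMMA 3.1. *Let $(z,r)$ be draining.*

(a) *If $t\ge1$ and $z'\le tz$, then $(z',tr)$ is draining.*

(b) *If $(z,r')$ is draining, then so is $(z,r\wedge r')$, where $\wedge$ is the componentwise minimum.*

(c) *There is $\underline r\le r$ such that $v_j=0$ for all $j\in D$ at $(z,\underline r)$. The vector $a(z,\underline r)$ is the unique minimizer of $H$ subject to $a_0=1/z$.*

PROOF. Parts (a) and (b) follow from (8) and the monotonicity and scaling of $a(z,r)$.

For (c), consider the vectors $r'\le r$ with $(z,r')$ draining. By (8), $r'_j\ge c\,r'_iq_{ij}$. Following routes from $*$, we see that these vectors are bounded away from zero, so they form a compact set. Let $\underline r$ minimize $\sum_jr'_j$ on this set. If (8) were strict at some $j$, we could decrease $\underline r_j$ slightly without violating any of the inequalities. So all $v_j$ vanish, and (9) gives the last assertion. □

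LEMMA 3.2. (a) *We have $\rho_0\in\mathcal A\subset[\eta,1)$. There is an admissible pair $(\eta,\bar r)$ with $\bar r_j\le\rho_j$ and $v_j=0$ for all $j\in D$. The componentwise powers of $\bar a=a(\eta,\bar r)$ satisfy*

$$H(\bar a^s)<0,\qquad 0<s<1.\tag{10}$$

(b) *Let $\eta<z<1$. The minimum of $H$ subject to $a_0=1/z$ is negative. If $(z,r)$ is draining for some $r\in(0,1)^d$ with $H(a(z,r))\ge0$, then $z\in\mathcal A$.*

PROOF. (a) The inclusion follows from (6). Write $\rho=(\rho_j)_{j\in D}$. By (1), $(z,\rho)$ is draining for $z\le\rho_0$, and at $z=\rho_0$,

$$H=\sum_i\beta_ih_i=\sum_ka_k\Big(\sum_i\rho_iq_{ik}-\rho_k\mu_k\Big)=0.$$

So $\rho_0\in\mathcal A$ and $\eta\le\rho_0$. By (6) and continuity, the minimum of $H$ subject to $a_0=1/\eta$ is zero. Lemma 3.1(c), applied to $(\eta,\rho)$, now provides $\bar r$.

The convex function $s\mapsto H(\bar a^s)$ vanishes at 0 and 1. If (10) fails, it vanishes on $[0,1]$. Its convex summands $h_*(\bar a^s)$ and $h_0(\bar a^s)$ are then affine in $s$ and, being sums of exponentials, identically zero. Hence $h_i(\bar a)\le0$ for all $i\in V$. By irreducibility $\bar a$ is constant, which contradicts $\bar a_0>\bar a_*$.

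(b) The first claim follows from (10) with $\eta^s=z$. By Lemma 3.1, the vectors $r\wedge t\underline r$, $t\ge1$, form a continuous path of draining vectors in $(0,1)^d$ from $\underline r$ to $r$. Along this path $H$ starts negative and ends nonnegative, so it vanishes somewhere. □

For an admissible pair, put $\Lambda=\{j\in D:h_j>0\}$. For $j\notin\Lambda$, (8) reads $\sum_ir_iq_{ij}\le r_j\mu_j$. Replace $(r_j)_{j\in D\setminus\Lambda}$ by the solution of the corresponding linear equations, which is positive and no larger. This leaves $a$ unchanged and preserves admissibility. We call the result a *reduced* pair. It satisfies $\beta_j=1$ and $v_j\le0$ on $\Lambda$, and $v_j=0$ on $D\setminus\Lambda$.

PROPOSITION 3.3. *We have $\mathcal A=\{\eta\}\cup(\eta,\xi)$.*

PROOF. Let $(z_1,r)$ be reduced, and let $t\ge1$ and $z\le tz_1$. Then $(z,tr)$ is draining, and $b=a(z,tr)$ satisfies $b_j\le1/(tr_j)=a_j/t$ for $j\in\Lambda$. By (9),

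$$H(b)\ge v_0\log(z_1/z)+\log t\sum_{j\in\Lambda}|v_j|.$$

Taking $t=1$, Lemma 3.2 gives $[\eta,z_1]\subset\mathcal A$.

If $z_1>\eta$, then some $v_j$, $j\in\Lambda$, is nonzero. Otherwise (9) would contradict the first claim of Lemma 3.2(b). Take $t>1$ with $tr\in(0,1)^d$. Then $H(b)>0$ for $z$ slightly larger than $z_1$, and such $z$ belong to $\mathcal A$. □

REMARK 3.4. Let $\gamma_j$ be the probability that a route from $j$ reaches 0 before $*$. Then $\eta=\rho_0$ if and only if

$$\rho_j(1-\gamma_j+\gamma_j/\rho_0)\le1\qquad\text{for all }j\in D.$$

(Vectors of this form also appear in [5].) Indeed, the condition says that all $h_j$ vanish at $(\rho_0,\rho)$, where $v_j=-\beta_jh_j$. If it holds, then $\eta=\rho_0$ by (9) and Lemma 3.2(b). Conversely, if $\eta=\rho_0$, then $a(\rho_0,\rho)=\bar a$ by uniqueness of the minimizer. If some $h_j$ were positive, we would have $\bar r_j=\rho_j$, and $\bar r\le\rho$ would force $v_j\le-h_j<0$ at $(\eta,\bar r)$, a contradiction.

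**4. Constructing invariant measures.** Fix a reduced admissible pair $(z,r)$. We shall obtain a solution of (4) by averaging

$$w_t(y)=\sum_xr^xS_t(x,y)$$

over $t$. The main task is to prevent the mass of $w_t$ from escaping to infinity.

Let $\hat X$ be the phase of the free process with rates $\hat q_{ik}=q_{ik}a_k/a_i$. Its service rates are $\hat\mu_i=\mu_i+h_i$. Since $\sum_ih_i=0$, the matrix $a^{y-x}Q(z)(x,y)$ generates $\hat X$ with killing at rate $\sum_{j\in\Lambda}h_j1\{x_j=0\}$. Equivalently, each unused ring at $j\in\Lambda$ kills with probability $h_j/\hat\mu_j$.

Let $N_t$ count the unused rings at nodes of $\Lambda$ up to time $t$. Choose $\sigma\in(0,1)$ with $\sigma\ge\mu_j/\hat\mu_j$ for all $j\in\Lambda$. Then

$$\mathbb P_x(N_t=0,\hat X_t=y)\le a^{y-x}S_t(x,y)\le\mathbb E_x[\sigma^{N_t};\hat X_t=y].\tag{11}$$

Let $U$ be driven by the same rings as $\hat X$, except that the nodes in $\Lambda$ never idle and may become negative. Its state space is $E=\mathbb Z^\Lambda\times\mathbb Z_+^{D\setminus\Lambda}$. Let $\tilde U$ be the process of the same type in which customers move from $k$ to $i$ at rate $\tilde q_{ki}=f_{ik}/\beta_k$.

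The processes $U$ and $\tilde U$ are time reversals of each other with respect to the measure $\beta^x$ on $E$. Indeed, $\beta^x\hat q_{ik}=\beta^{x-e_i+e_k}\tilde q_{ki}$. The total jump rates also agree in every state, because $v_j=0$ on $D\setminus\Lambda$ and $\sum_kv_k=0$.

For $y\in\mathbb Z_+^d$, define

$$\phi_t(y)=\mathbb P_y\big(\tilde U_j(s)\ge0\text{ for all }j\in\Lambda,\ s\le t\big).$$

LEMMA 4.1. *We have $t^{-1}\log\phi_t(0)\to0$. For each $\varepsilon>0$ there is $C_\varepsilon$ such that*

$$\phi_t(y)\le C_\varepsilon e^{\varepsilon|y|}\phi_t(0)\qquad\text{for all }t\text{ and }y.\tag{12}$$

PROOF. Start $\tilde U$ at 0. Let $B_T$ be the event that its coordinates in $\Lambda$ are nonnegative on $[0,T]$ and at least $\delta T/2$ at time $T$. We first show that, for $0<\delta<1/2$ and large $T$,

$$\mathbb P(B_T)\ge c_\delta e^{-C\delta^2T},\tag{13}$$

where $C$ does not depend on $\delta$.

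For each $j\in\Lambda$, choose a route from $*$ to $j$ along which $\tilde q$ is positive. Let $n_{ki}$ be the number of these routes that use the step $k\to i$. The flow $g_{ki}=f_{ik}+\delta n_{ki}$ is balanced on $D\setminus\Lambda$, and has net inflow $\delta-v_j\ge\delta$ at each $j\in\Lambda$. Let $\mathbb P'$ be the law under which the rings have rates $q'_{ki}=g_{ki}/\beta'_k$. Here $\beta'_k=(1-\delta)\beta_k$ for $k\in D\setminus\Lambda$, and $\beta'_k=1$ otherwise.

Under $\mathbb P'$, the nodes in $D\setminus\Lambda$ form a Jackson network with loads $\beta'_k<1$. By the ergodic theorem the long-run flows are $g_{ki}$, so $\tilde U_j(t)/t\to\delta-v_j$ for $j\in\Lambda$. In particular, these coordinates are almost surely bounded below. With positive probability they can first be raised by any fixed amount, by sending customers one at a time along the chosen routes. Hence $\mathbb P'(B_T)$ is bounded away from zero for large $T$.

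Since $q'_{ki}=\tilde q_{ki}(1+O(\delta))$, the likelihood ratio of the rings on $[0,T]$ satisfies

$$\mathbb E\Big[\Big(\frac{d\mathbb P'}{d\mathbb P}\Big)^2\Big]=\exp\Big(T\sum_{\tilde q_{ki}>0}\frac{(q'_{ki}-\tilde q_{ki})^2}{\tilde q_{ki}}\Big)\le e^{C\delta^2T}.$$

The Cauchy–Schwarz inequality gives (13), and with it the first assertion.

The extra-customer coupling shows that $\phi_t$ is increasing and that $\phi_t(y)\le\phi_t(n\mathbf 1_\Lambda)$, where $n=|y|$ and $\mathbf 1_\Lambda$ is the indicator vector of $\Lambda$. For large $n$ and $T=2n/\delta$,

$$\phi_t(0)\ge\phi_{t+T}(0)\ge\mathbb P(B_T)\,\phi_t(n\mathbf 1_\Lambda)\ge c_\delta e^{-2C\delta n}\phi_t(y).$$

Small $n$ are covered by monotonicity. Choosing $\delta$ small proves (12). □

LEMMA 4.2. *We have $t^{-1}\log w_t(0)\to0$. There are $C$ and $\theta<1$ such that $w_t(y)\le C\theta^{|y|}w_t(0)$ for all $t$ and $y$.*

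PROOF. Note that $a^yw_t(y)=\sum_x\beta^xa^{y-x}S_t(x,y)$. As long as $U$ is nonnegative, it coincides with $\hat X$ and $N_t=0$. So (11) and time reversal give $w_t(0)\ge\phi_t(0)$.

An unused ring in $\Lambda$ increases $|\hat X-U|$ by at most 2. No other ring increases it: if only one of the processes uses a ring at a node of $D\setminus\Lambda$, their difference at that node drops by one. Hence, on $\{N_t=n,\hat X_t=y\}$, we have $|U_t-y|\le2n$ and $U_j\ge-2n$ on $[0,t]$ for $j\in\Lambda$. By (11) and time reversal,

$$a^yw_t(y)\le\sum_{n\ge0}\sigma^n\sum_{y'\in E,\ |y'-y|\le2n}\beta^{y'}\phi_t(y'+2n\mathbf 1_\Lambda).$$

Let $b=\min_j\beta_j$, and choose $\kappa\in(0,1)$ with $\sigma b^{-2\kappa}<1$. In the inner sum, $\beta^{y'}\le\beta^{\kappa y'}\le\beta^{\kappa y}b^{-2\kappa n}$, and there are at most $(4n+1)^d$ terms. For small $\varepsilon$, (12) therefore gives

$$w_t(y)\le C\phi_t(0)\prod_j\big(e^\varepsilon\beta_j^\kappa/a_j\big)^{y_j}.$$

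Now $\beta_j\le1\le a_j$ and $\beta_j/a_j=r_j<1$, so $\beta_j^\kappa/a_j<1$. Take $\varepsilon$ small enough that every factor $e^\varepsilon\beta_j^\kappa/a_j$ is less than 1. Both assertions follow, using $\phi_t(0)\le w_t(0)\le C\phi_t(0)$. □

PROPOSITION 4.3. *If $z\in\mathcal A$, then (4) has a positive solution with $w(y)\le C\theta^{|y|}$ for some $\theta<1$.*

PROOF. For $\delta>0$, let $W_T=\int_0^Te^{\delta t}w_t\,dt$. By Lemma 4.2, $T^{-1}\log W_T(0)\to\delta$. The logarithmic derivative of $W_T(0)$ therefore cannot eventually exceed $2\delta$. So we can choose $T=T(\delta)$ with $e^{\delta T}w_T(0)\le2\delta W_T(0)$ and $W_T(0)\ge1/\delta$. Since

$$W_TQ(z)=e^{\delta T}w_T-w_0-\delta W_T,$$

Lemma 4.2 gives $\|W_TQ(z)\|_1\le C\delta W_T(0)$.

The vectors $W_T/W_T(0)$ are dominated by $C\theta^{|y|}$. Along a sequence $\delta\to0$ they converge in $\ell^1$ to a solution of (4) with $w(0)=1$. It is positive by Lemma 2.1. □

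**5. Which eigenvalues occur.** Suppose now that $0<z<1$ and that (4) has a positive solution in $\ell^1$. We shall extract an admissible pair from it.

By Lemma 2.1(b), the nonnegative solutions with $w(0)=1$ form a convex set that is compact under pointwise convergence. On this set $\|w\|_1$ is affine and lower semicontinuous, so it attains its minimum at an extreme point. Let $w$ be such a point, rescaled to have total mass 1.

Let $\tilde X$ be the chain that jumps from $x$ to $x-e_k+e_i$ at rate

$$\chi_k(x)\,q^z_{ik}\,w(x-e_k+e_i)/w(x),$$

and let $\tilde L$ be its generator. By (4), its transition probabilities are $\tilde P_t(y,x)=w(x)S_t(x,y)/w(y)$. Its nonzero rates are bounded above and away from zero.

If $g$ is bounded and $\tilde Lg=0$, then $wg$ solves (4), so $g$ is constant by extremality. Shift-invariant random variables of $\tilde X$ are therefore almost surely constant.

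In this section, $\Lambda$ denotes the set of $j\in D$ for which $\{t:\tilde X_j(t)=0\}$ is almost surely bounded. For every other $j$ this set of times is unbounded, and so has infinite Lebesgue measure, because the jump rates are bounded. Let $\tau$ be the first time at which some node of $\Lambda$ is empty, and put $\psi(x)=\mathbb P_x(\tau<\infty)$. For every initial distribution, $\mathbb E\psi(\tilde X_t)\to0$.

LEMMA 5.1. *There is $r\in(0,\infty)^d$ such that, with $r_*=1$ and $r_0=z$, we have $\sum_ir_iq_{ij}=r_j\mu_j$ for $j\in D\setminus\Lambda$, and, for every $y\in\mathbb Z^d$ and every initial distribution,*

$$1\{\tilde X_t+y\ge0\}\Big(\frac{w(\tilde X_t+y)}{w(\tilde X_t)}-r^y\Big)\longrightarrow0\quad\text{boundedly in probability.}\tag{14}$$

PROOF. Put $u_i(x)=\omega_iw(x+e_i)/w(x)$, so that $u_*=1$ and $u_0=z$. Write down (4) at $x+e_j$, and note that $\chi_k(x+e_j)-\chi_k(x)=1\{k=j,\,x_j=0\}$. This gives

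$$\tilde Lu_j(x)+1\{x_j=0\}\Big(\sum_iq_{ij}u_i(x)-\mu_ju_j(x)\Big)=0.\tag{15}$$

Let a marker $J_t$ jump from $j\in D$ to $i$ at rate $1\{\tilde X_j(t)=0\}\rho_iq_{ij}/\rho_j$, and stop on reaching $*$ or 0. By (1) and (15),

$$M_t=u_{J_t}(\tilde X_t)/\rho_{J_t}$$

is a bounded martingale. The route of the marker has transition probabilities $\rho_iq_{ij}/(\rho_j\mu_j)$, is independent of $\tilde X$, and is almost surely finite. The marker cannot stay forever in $D\setminus\Lambda$, so it ends at some $J_\infty\in\Lambda\cup\{*,0\}$.

A marker started at $j\in\Lambda$ never moves with positive probability, conditionally on almost every path of $\tilde X$. Since $M_t$ converges, so does $u_j(\tilde X_t)$, almost surely. The limit is shift-invariant, and hence a constant $r_j>0$. Define $r_j$ for $j\in D\setminus\Lambda$ by the linear equations in the statement.

Start the marker at any $j$, and let $I$ be the first node of $\Lambda\cup\{*,0\}$ on its route. Then

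$$u_j(x)/\rho_j=\mathbb E_x[r_{J_\infty}/\rho_{J_\infty}],\qquad r_j/\rho_j=\mathbb E[r_I/\rho_I].$$

On $\{\tau=\infty\}$ we have $J_\infty=I$. Hence $|u_j(x)-r_j|\le C\psi(x)$.

The bounds on the jump rates give $\tilde P_1(x,x+y)\ge c_y>0$ whenever $x,x+y\ge0$. Therefore

$$\mathbb E[\psi(\tilde X_t+y);\tilde X_t+y\ge0]\le c_y^{-1}\mathbb E\psi(\tilde X_{t+1})\to0.$$

Multiplying the ratios $u_j^{\pm1}$ along a lattice path from $\tilde X_t$ to $\tilde X_t+y$ inside the orthant proves (14). □

LEMMA 5.2. *The pair $(z,r)$ is draining, $H(a(z,r))=0$, and $\beta_j=1$ for $j\in\Lambda$.*

PROOF. Start $\tilde X$ from $w$. Read backward from time $s$, its path is distributed as the phase of the free process on $[0,s]$ under the probability measure $\sum_xw(x)z^{-Y_s}\,d\mathbb P_{(0,x)}$.

Add an extra customer at node $j$ at the beginning of this forward path. Give it the value $1/z$ if it reaches node 0 by the end, and the value 1 otherwise. Let $A_j(s)$ be its expected value given the path. With $A_*=1$ and $A_0=1/z$, the backward equation is

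$$A_j'(s)=1\{\tilde X_j(s)=0\}\Delta_j(s),\qquad \Delta_j=\sum_kq_{jk}(A_k-A_j),\qquad A_j(0)=1.$$

Put $m_s=S_s\mathbf 1$, so that $\mathbb P(\tilde X_s=x)=w(x)m_s(x)$. The coupling of Section 2 gives

$$\mathbb EA_j(s)=\sum_xw(x)m_s(x+e_j)=\mathbb E\Big[\chi_j(\tilde X_s)\frac{w(\tilde X_s-e_j)}{w(\tilde X_s)}\Big].\tag{16}$$

We have $\Delta_j(0)\ge0$ and

$$\Delta_j'=\sum_{k\in D}q_{jk}1\{\tilde X_k=0\}\Delta_k-\mu_j1\{\tilde X_j=0\}\Delta_j.$$

The off-diagonal coefficients of this linear system are nonnegative, so $\Delta_j\ge0$ at all times. Thus $A_j$ increases to a limit $A_j(\infty)\le1/z$, and $\Delta_j(\infty)\ge0$. For $j\notin\Lambda$ the total idle time is infinite while $A_j$ is bounded, so $\Delta_j(\infty)=0$.

Put $a_i=\mathbb EA_i(\infty)$. Then $h_j(a)\ge0$, with equality for $j\notin\Lambda$. By (14) and (16),

$$\mathbb P(\tilde X_j(s)>0)\longrightarrow r_ja_j=\beta_j.$$

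So $\beta_j\le1$, with equality for $j\in\Lambda$. This shows that $a=a(z,r)$.

By (14), the expected rate at time $s$ of the jumps indexed by $(i,k)$ tends to $\beta_kq_{ik}r_i/r_k=f_{ik}$. Dividing (4) by $w(x)$, setting $x=\tilde X_s$ and taking expectations, we obtain in the limit

$$\sum_{i,k}f_{ik}=\sum_k\beta_k\mu_k.\tag{17}$$

This says that $\sum_i\beta_ih_i(a)=0$, that is, $H(a)=0$.

The same rates give $s^{-1}\mathbb E[\tilde X_j(s)-\tilde X_j(0)]\to-v_j$. The increment is at least $-\min\{\tilde X_j(0),\Pi_s\}$, where the number of jumps $\Pi_s$ is dominated by a Poisson variable of mean $Cs$. The expectation of this lower bound is $o(s)$, so $v_j\le0$. □

It remains to prove the strict inequalities $r_j<1$. They are what excludes the right endpoint $\xi$ when $\xi>\eta$.

LEMMA 5.3. *There are $x\in\mathbb Z_+^d$ and $c>0$ such that $w(x+y)\ge cr^y$ for all $y\ge0$. Consequently $r_j<1$ for all $j\in D$.*

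PROOF. Let $X^r$ be the phase of the free process in which customers move from $k$ to $i$ at rate $q_{ik}r_i/r_k$, and let $L^r$ be its generator. For $g(x)=w(x)r^{-x}$, equation (4) becomes

$$L^rg(x)+g(x)\sum_k\chi_k(x)\tilde h_k=0,\qquad \tilde h_k=\sum_iq_{ik}r_i/r_k-\mu_k.$$

By Lemma 5.1, $\tilde h_j=0$ on $D\setminus\Lambda$. By (17), $\sum_k\beta_k\tilde h_k=0$, and $\beta_k=1$ on $\Lambda\cup\{*,0\}$. Thus $L^rg=0$ wherever all the nodes of $\Lambda$ are nonempty. Up to time $\tau$, the process $g(X^r_t)$ is therefore a nonnegative local martingale, and $\tilde X$ is the $g$-transform of $X^r$.

Choose $x$ with $\psi(x)<1$, and couple the copies of $X^r$ started at $x$ and $x+y$. Their difference is always a vector $y'\ge0$ with $|y'|\le|y|$, and $\tau$ occurs no earlier for the larger copy. Taking minima over these finitely many $y'$, we find

$$g(x+y)\ge\mathbb E_x\Big[\min_{y'}g(X^r_t+y');\tau>t\Big]=g(x)\,\mathbb E_x\Big[\min_{y'}\frac{g(\tilde X_t+y')}{g(\tilde X_t)};\tau>t\Big].$$

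By (14), the right-hand side tends to $g(x)(1-\psi(x))>0$, which does not depend on $y$. This proves the bound. Since $w\in\ell^1$, it forces $r_j<1$. □

Lemmas 5.1–5.3 show that $(z,r)$ is admissible. Together with Lemma 2.1 and Propositions 3.3 and 4.3, this proves our main result.

THEOREM 5.4. *Consider any irreducible stable open Jackson network, with any node as the level. For $0<z<1$, the following are equivalent:*

1. *$wR=zw$ has a nonzero nonnegative solution in $\ell^1$;*
2. *$wR=zw$ has a positive solution that decays exponentially in $|x|$;*
3. *there is $r\in(0,1)^d$ for which the solution $a$ of (7) satisfies $H(a)=0$ and the inequalities (8);*
4. *$z=\eta$ or $\eta<z<\xi$.*

Define

$$\zeta=\min\Big\{1,\ \mu_0^{-1}\sum_iq_{i0}\Big\}.$$

Summing (4) over $x$ gives, for a summable solution,

$$wQ_0\mathbf 1=z\mu_0\,w\mathbf 1.\tag{18}$$

Hence $\eta\le\rho_0\le\xi\le\zeta$.

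EXAMPLE 5.5 (Queues in series). Suppose that customers arrive at rate $\lambda$ and visit the nodes $1,\dots,m,0,m+1,\dots,d$ in this order, where $m\ge1$. By (7), $a_j=1$ for $j>m$.

At $(\eta,\bar r)$, all the flows upstream of node 0 have a common value $\vartheta$. So $\bar a_1=\vartheta/\lambda$, and $\bar a$ is multiplied by $\max\{1,\vartheta/\mu_j\}$ on passing from node $j\le m$ to its successor. Hence

$$\eta=\frac\lambda\vartheta\prod_{j\le m}\min\Big\{1,\frac{\mu_j}\vartheta\Big\},\qquad \vartheta-\lambda+\sum_{j\le m}(\vartheta-\mu_j)^+=\mu_0(1-\eta).$$

After substituting for $\eta$, the difference between the two sides of the second equation vanishes at $\vartheta=\lambda$, then decreases, and then increases. Our $\vartheta$ is its unique root above $\lambda$.

The other endpoint is

$$\xi=\min\{1,\ \mu_m/\mu_0,\ \mu_{m+1}/\mu_0,\ \dots,\ \mu_d/\mu_0\}.$$

For the upper bound, use $\xi\le\zeta$ and note that (8) gives $z\mu_0\le r_j\mu_j$ for $j>m$. For the lower bound, let $z$ lie strictly between $\rho_0$ and this minimum. Take $r_j=\rho_j$ for $j<m$, $r_m=1-\varepsilon$, and $r_j=z\mu_0/\mu_j$ for $j>m$. This pair is draining for small $\varepsilon$, and $H\to(1-z)(\mu_m/z-\mu_0)>0$ as $\varepsilon\to0$. So Lemma 3.2(b) applies.

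The case $m=d=1$ is Theorem 4.9 of [7]. Our $\eta$ equals the $\eta$ of that paper when the first queue is the bottleneck, and equals its $\rho_2$ otherwise.

EXAMPLE 5.6 (A single eigenvalue). Let $d=2$, with nonzero rates $q_{*1}=q_{0*}=q_{2*}=2$ and $q_{10}=q_{12}=6$. Then $\rho_0=1/2$ and $\zeta=1$.

A reduced pair with $z>1/2$ would have some $h_j>0$, as in the proof of Proposition 3.3. Since $a_2=1$ and $h_2=0$, this means $h_1>0$, and so $r_1=1/a_1>2/(1+1/z)>2/3$. Then (8) at node 2 gives $r_2>2$, which is impossible. By Proposition 3.3, $\mathcal A=\{1/2\}$. Node 2 has no influence on the level, yet it removes all the other summable eigenvectors.

EXAMPLE 5.7 (Subset sums). Given positive integers $s_1,\dots,s_n$ and $B$, let $d=n+1$, with nonzero rates

$$q_{*j}=\frac1{4n},\quad q_{j0}=q_{jd}=s_j\quad(j\le n),\qquad q_{0*}=B-\tfrac12,\qquad q_{d*}=B+\tfrac12.$$

This network is stable. We claim that $\xi=1$ if and only if some subset of the $s_j$ has sum $B$.

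Take an admissible pair, and let $s$ be the sum of those $s_j$ for which $h_j>0$. We have $h_j\le s_j(1/z-1)$ and $h_*\le(1/z-1)/8$. So $H=0$ gives $s+\frac18\ge z(B-\frac12)$. Moreover $r_j=1/a_j\ge z$ whenever $h_j>0$, so (8) at node $d$ gives $zs<B+\frac12$. For $z$ close to 1, these two inequalities force $s=B$.

Conversely, given a subset with sum $B$, take $r_j=1-\varepsilon$ on it, $r_j=\rho_j$ for the other $j\le n$, and $r_d=(B+\frac14)/(B+\frac12)$. This pair is draining for every $z$. As $\varepsilon\to0$, the limit of $H$ is at least $(1-z)(B/z-B+\frac12)>0$. So $\xi=1$ by Lemma 3.2(b). Deciding whether $\xi=1$ is therefore NP-hard.

**6. Hitting probabilities and truncations.** A positive sequence $(c_K)$ has *decay rate* $z$ if $c_K^{1/K}\to z$. Let

$$P_K(x,y)=\mathbb P_{(1,x)}(T_K<T_0,\ X_{T_K}=y).$$

Holding times have means bounded below, so $P_K\le CG_K$.

For the free process and $0<s\le1$, the process $\eta^{-sY_t}\bar a^{sX_t}e^{-tH(\bar a^s)}$ is a supermartingale. Since $\bar a\ge1$, this and (10) give, for $0<s<1$,

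$$P_K\mathbf 1(x)\le\eta^{K-1}\bar a^x,\qquad G_K\mathbf 1(x)\le\frac{\eta^{s(K-1)}\bar a^{sx}}{|H(\bar a^s)|},\qquad \mathbb P_{(1,x)}(T_0>t)\le\bar a^{sx}e^{tH(\bar a^s)}.\tag{19}$$

It also shows that the free process spends a finite expected time in each state.

THEOREM 6.1. *For all phases $x$ and $y$, the sequences $P_K(x,y)$, $P_K\mathbf 1(x)$, $G_K(x,y)$ and $G_K\mathbf 1(x)$ have decay rate $\eta$. So does $R^K(x,y)$, unless row $x$ of $R$ is zero. Thus $\eta$ is the convergence norm of $R$.*

PROOF. In view of (19) and $R^K=Q_0G_K$, it suffices to bound $P_K(x,y)$ from below. We use the quantities associated with $(\eta,\bar r)$.

Let $\mathbb P^\varepsilon$ be the law of the free process with rates $q_{ik}\bar a_k/\bar a_i$, divided by $1-\varepsilon$ when $i\in D$. Let $\mu^\varepsilon_i$ be its service rates. Because $v_j=0$ on $D$, its phase is a stable Jackson network with loads $(1-\varepsilon)\beta_j$ and flows $f_{ik}$. Hence $X_t/t\to0$ and $Y_t/t\to v_0>0$ almost surely. As in Lemma 4.1, the level never reaches 0 with positive probability.

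On $[0,t]$,

$$\frac{d\mathbb P}{d\mathbb P^\varepsilon}=\eta^{Y_t-Y_0}\,\bar a^{X_0-X_t}e^{\ell_t},\qquad \ell_t=\Sigma_t\log(1-\varepsilon)+\int_0^t\sum_i\chi_i(X_s)(\mu_i^\varepsilon-\mu_i)\,ds,$$

where $\Sigma_t$ counts the services in $D$. By the ergodic theorem, $\ell_t/t$ converges to $\sum_i\beta_ih_i+O(\varepsilon)=O(\varepsilon)$.

Take $t=(1-3\varepsilon)K/v_0$ with $K$ large. It follows that, with $\mathbb P$-probability at least $\eta^Ke^{-C\varepsilon K}$, the level stays in $[1,(1-2\varepsilon)K]$ up to time $t$, while $Y_t\ge(1-4\varepsilon)K$ and $|X_t|\le\varepsilon K$.

From such a state, move the customers in $D$ one at a time to $*$ or 0. Next build up the phase $y$, and then send customers from $*$ to node 0 until level $K$ is reached. This takes $O(\varepsilon K)$ prescribed transitions, and first hits level $K$ in phase $y$. Hence $P_K(x,y)\ge\eta^Ke^{-C\varepsilon K}$ for large $K$, with $C$ independent of $\varepsilon$. □

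The same proof works from any fixed starting level. The statement about $P_K\mathbf 1$ confirms the conjecture at the end of [7], for all networks. The next result extends the limit in Corollary 5.5 of [7].

COROLLARY 6.2. *Suppose that each node of $D$ holds at most $m$ customers, and that a customer who moves to a full node is lost. The spectral radius of the resulting matrix $R_m$ is at most $\eta$, and tends to $\eta$ as $m\to\infty$.*

PROOF. Since $\bar a\ge1$, losses only decrease the function used to derive (19). So those bounds still hold, and $\operatorname{sp}(R_m)\le\eta$.

Given $0<z<\eta$, choose $K$ with $P_{K+1}(0,0)>z^K$. For large $m$, the paths on which no queue in $D$ reaches $m$ already contribute more than $z^K$. Concatenating $n$ such paths shows that $G_{nK+1}(0,0)\ge cz^{nK}$ in the truncated network. By (2), $\operatorname{sp}(R_m)\ge z$. □

We now turn to a random initial phase with distribution $\alpha$.

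THEOREM 6.3. *Let $z\in\mathcal A$, let $w$ be a positive summable solution of (3), and let $\alpha$ be proportional to $wQ_0$. For each $y$, the ratio $(\alpha P_K)(y)/z^K$ is bounded above and away from zero for large $K$. In particular, if $\alpha$ is the stationary distribution of the phase, then $(\alpha P_K)(y)$ is of exact order $\rho_0^K$.*

PROOF. By (2), $\alpha G_K=c_1z^Kw$ for a constant $c_1>0$. Hence $\alpha P_K\mathbf 1\le c_2z^K$, which gives the upper bound.

Let $\Gamma<\infty$ be the expected total time that the free process spends in $(0,0)$ when started there. The expected time in $(K-L,0)$ before $T_0$ is $c_1z^{K-L}w(0)$. At most $\Gamma c_2z^K$ of this is spent after $T_K$. Fix $L\ge2$ so large that the first quantity is at least twice the second. Then $(K-L,0)$ is visited before $T_K\wedge T_0$ with probability at least $c_2z^K$. From there, a fixed finite sequence of transitions first hits level $K$ in phase $y$.

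For the last statement, take $z=\rho_0$ and $w(x)=\rho^x$, for which $wQ_0=\rho_0\mu_0w$. □

With Example 5.5, this answers the second question of [7]: every decay rate anticipated there is attained. For the total hitting probability we can describe the full range.

THEOREM 6.4. *For every $\alpha$, all limit points of $(\alpha P_K\mathbf 1)^{1/K}$ lie in $[\eta,\zeta]$. For every $z\in[\eta,\zeta]$ there is an $\alpha$, with $\mathbb E_\alpha T_0<\infty$, such that $\alpha P_K\mathbf 1$ and $\alpha G_K\mathbf 1$ both have decay rate $z$.*

PROOF. Put $u_K=P_{K+1}\mathbf 1$. The level rises at rate at most $\sum_iq_{i0}$ and falls at rate $\mu_0$. So $\zeta^{-Y_t}$ is a supermartingale, and $u_K\le\zeta^K$. Together with Theorem 6.1, this proves the first statement.

We next show that

$$u_{K+L}(x+x')\ge u_K(x)\,u_L(x').\tag{20}$$

Let $F(n,x)=\mathbb P_{(n,x)}(T_{K+L+1}<T_0)$, which is increasing in $x$. An extra customer that starts at the second node of its route, rather than the first, reaches node 0 no later. Hence, for $1\le n\le K+L$,

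$$F(n,x+e_j)\le\sum_kp_{jk}F\big(n+1\{k=0\},\,x+e_k\big).$$

Run the process from $(1,x)$ and consider $F(Y_t,X_t+x')$. Its drift differs from the zero drift of $F$ only in omitting the services at nodes with $X_j=0<x'_j$. By the last inequality, each omitted node contributes a nonnegative amount. So this process is a supermartingale up to $T_{K+1}\wedge T_0$. Optional stopping gives $F(1,x+x')\ge u_K(x)F(K+1,x')$, which implies (20).

For $\theta\ge0$, define

$$\Phi(\theta)=\sup_{K\ge1,\ n\ge0}K^{-1}\big(\log u_K(n\mathbf 1)-\theta n\big).$$

This function is finite, convex, nonincreasing and lower semicontinuous, and hence continuous. By (19) and Theorem 6.1, $\Phi(\theta)=\log\eta$ for $\theta\ge\sum_j\log\bar a_j$. As $n\to\infty$, $u_K(n\mathbf 1)$ tends to the corresponding probability for a birth-and-death process with rates $\sum_iq_{i0}$ and $\mu_0$. That probability has decay rate $\zeta$, so $\Phi(0)=\log\zeta$.

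Choose $\theta$ with $\Phi(\theta)=\log z$. Let $\alpha$ give the phase $n\mathbf 1$ a mass proportional to $e^{-\theta n-\sqrt n}$. Then $\alpha u_K\le Cz^K$. For fixed $K_0$ and $n$, and $m=\lceil K/K_0\rceil$, inequality (20) gives

$$\alpha u_K\ge c\,e^{-\theta mn-\sqrt{mn}}\,u_{K_0}(n\mathbf 1)^m.$$

Letting $K\to\infty$ and then optimizing over $K_0$ and $n$, we see that $\alpha u_K$ has decay rate $z$.

Finally, $\alpha$ has finite moments of all orders, and by (19) so does $T_0$. For every $p>1$, Hölder's inequality gives

$$c\,\alpha P_K\mathbf 1\le\alpha G_K\mathbf 1\le\mathbb E_\alpha[T_0;T_K<T_0]\le C_p(\alpha P_K\mathbf 1)^{1-1/p}.$$

So $\alpha G_K\mathbf 1$ has decay rate $z$ as well. □

**7. Changing the behavior at level zero.** We now keep $Q_0,Q_1,Q_2$ and replace $\widetilde Q_1$ by any block with bounded rates that makes the process irreducible and positive recurrent. Such modifications were studied in [7, 8, 11]. One family turns out to be enough, namely

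$$\widetilde Q_1=Q_1+\mu_0\mathbf 1\alpha,\tag{21}$$

where $\alpha$ is a probability vector. In words, while node 0 is empty, the phase is redrawn from $\alpha$ at rate $\mu_0$. The resulting process is irreducible, since every state can be reached from every phase by ordinary transitions.

THEOREM 7.1. (a) *Some choice of $\widetilde Q_1$ gives $\pi_K=z^K\pi_0$ for all $K$ if and only if $z\in\{\eta\}\cup(\eta,\xi)$.*

(b) *Some choice of $\widetilde Q_1$ gives $\pi_K\mathbf 1$ the decay rate $z$ if and only if $z\in[\eta,\zeta]$.*

*In both cases $\widetilde Q_1$ can be taken of the form (21).*

PROOF. (a) If $\pi_K=z^K\pi_0$, then $z<1$ and $\pi_0R=z\pi_0$, so Theorem 5.4 applies.

Conversely, let $w$ be a positive solution of (3) with $w\mathbf 1=1$. By (18), $\alpha=wQ_0/(z\mu_0)$ is a probability vector. With (21),

$$w(\widetilde Q_1+zQ_2)=w(Q_1+zQ_2)+z^{-1}wQ_0=wQ(z)=0.$$

So $(1-z)z^Kw$ satisfies all the balance equations, and is the stationary distribution.

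(b) By (2), $\pi_K\mathbf 1=\pi_0Q_0G_K\mathbf 1$, so Theorem 6.1 bounds the decay rate below by $\eta$. Balancing the flow between consecutive levels gives

$$\mu_0\pi_{K+1}\mathbf 1=\pi_KQ_0\mathbf 1\le\Big(\sum_iq_{i0}\Big)\pi_K\mathbf 1,$$

which bounds it above by $\zeta$.

Conversely, take $\alpha$ from Theorem 6.4 and use (21). The process regenerates each time the phase is redrawn. Between regenerations it is the free process, started at level 0 with phase distribution $\alpha$ and run until it would reach level $-1$. The mean cycle length is finite, and $\pi_K\mathbf 1$ is proportional to $\alpha G_{K+1}\mathbf 1$. This has decay rate $z$. □

For the tandem network of [7], the two ranges in Theorem 7.1 differ only in their right endpoint. In Example 5.6, by contrast, every decay rate in $[1/2,1]$ can be produced, but only $1/2$ is compatible with independence of level and phase.
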